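\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\lca}{\operatorname{lca}}
\newcommand{\sens}{\operatorname{sens}}
\newcommand{\cover}{\operatorname{cover}}
\newcommand{\initialize}{\operatorname{init}}
\newcommand{\decreasekey}{\operatorname{decreasekey}}
\newcommand{\splitseq}{\operatorname{split}}
\newcommand{\findmin}{\operatorname{findmin}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sensitivity Analysis of Minimum Spanning Trees\\ with a Single Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pettie's theorem that sensitivity analysis of a minimum spanning tree (MST) or shortest path tree takes $O(m\log\alpha(m,n))$ deterministic time. Like the original, it goes through a \emph{split-findmin} structure running in $O(n+m\log\alpha(m,n))$ time. Our structure consists of one tournament tree, only a few of whose levels are kept up to date, and one bit vector per sequence. It is not recursive and uses no precomputed decision trees. Ackermann's function enters only in counting the nodes of a small tree that says which levels to keep.
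\end{abstract}

\section{Introduction}\label{sect:intro}

A \emph{split-findmin} structure reports the least key in each part of a list while the list is cut into ever shorter parts and its keys are lowered. Gabow~\cite{G85} devised the first one for weighted matching, and it later became a standard tool for shortest paths~\cite{Tho99,PR05}. Pettie~\cite{Pet15} used it for \emph{sensitivity analysis}, which asks how far the weight of each edge can move before a given MST or shortest path tree ceases to be optimal.

For graphs with $m$ edges and $n$ vertices, Tarjan~\cite{Tar82} solved both sensitivity problems in $O(m\alpha(m,n))$ time. Dixon, Rauch, and Tarjan~\cite{DRT92} gave a randomized linear time algorithm, and an optimal deterministic one whose running time they left undetermined. Pettie lowered the deterministic bound to $O(m\log\alpha(m,n))$ and also reduced the problem to computing MSTs. In 2026 Khanna, Putterman, and Song~\cite{KPS26} showed that an MST can be found with $O(m)$ comparisons. (We rely on the account of their work in~\cite{Zad26}.) A linear bound for sensitivity follows, but by a long route. It combines their theorem with Pettie's reduction and the optimal MST algorithm of Pettie and Ramachandran~\cite{PR02}, which in turn needs soft heaps and an exhaustive search for optimal decision trees.

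Our aim is a proof of the $O(m\log\alpha(m,n))$ bound that can be given in full in a few pages. The work in~\cite{Pet15} lies in the data structure, which is built in layers. A base structure is transformed about $\alpha$ times, each version running many instances of the previous one. A binary search across these versions saves comparisons, though not time. A layer of sorted blocks then removes an $n\alpha$ term. Finally the whole construction is compiled, for inputs of size $\log\log n$, into a table of decision trees, and another split-findmin instance is placed on top.

We replace these layers with one fixed tournament, in which each dyadic block of the list points to its least element. Only $O(\alpha)$ levels above any element are kept correct, and a neglected level is recomputed from a lower one when it is needed. Level $t$ has at most $n/2^t$ blocks, so we can afford to scan it about $t+m/n$ times. This budget alone produces Ackermann's function. Because the tournament never changes shape, a binary search and one masked write carry out a decrease in $O(\log\alpha)$ \emph{time}, and there is nothing left to compile.

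Several ingredients are borrowed. The reduction in Section~\ref{sect:sensitivity} and the binary search over nested minima are Pettie's~\cite{Pet15}, and the treatment of shortest path trees is Tarjan's~\cite{Tar82}. Cutting sequences into blocks whose sizes are powers of two is standard~\cite{G85,Tho99,Pet15}. Gholami and Hajiaghayi~\cite{GH26} recently used it in an $O(m+n\log\log\log n)$ time structure. Our layout of the tournament is that of the navigation piles of Katajainen and Vitale~\cite{KV03}. A bit vector of suffix minima, with the amortization we use, appears in the heap of Haeupler et al.~\cite{H+24}. Recomputing from a stack of saved stages is the idea behind Griewank's checkpointing~\cite{Gri92}. What we add is the schedule of Lemma~\ref{lem:schedule} and its use on a single tournament in Lemma~\ref{lem:tournament}.

\paragraph{Organization.}
Section~\ref{sect:problems} states the problems and the two classical results we assume. Section~\ref{sect:sensitivity} derives the sensitivity bound from split-findmin, and Section~\ref{sect:sf} builds the data structure.

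\subsection{The Problems}\label{sect:problems}

We work on a RAM with words of logarithmic length. Weights are only compared, except that for shortest paths they are also added and subtracted. Logarithms are binary, $\min\emptyset=\infty$, and in time bounds $\log\alpha$ stands for $\log(\alpha+1)$.

\begin{description}
\item[MST Sensitivity.]
The input is a connected weighted graph and an MST $T$. For a tree edge $e$, let $\sens(e)$ be the least weight of a non-tree edge joining the two components of $T\setminus\{e\}$. For a non-tree edge $e$, let $\sens(e)$ be the greatest weight on the tree path between its ends. When a single weight changes, $T$ stays minimum unless a tree edge rises above its $\sens$-value or a non-tree edge falls below it. The task is to find all these values.

\item[Shortest Path Tree Sensitivity.]
The input is a weighted graph and a spanning tree $T$ of shortest paths from a source. For each edge we must find the range of weights over which $T$ remains a shortest path tree, all other weights being fixed.

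\item[Least Common Ancestors and Path Maxima.]
Given a rooted, edge-weighted tree on $n$ vertices and $m$ pairs of vertices, one can find in $O(m+n)$ deterministic time the least common ancestor of every pair~\cite{HT84,BF00} and the heaviest edge on the path joining every pair~\cite{Kom85,DRT92,K97}. These are the only results we assume, and \cite{Pet15} assumes both as well. The second is used only for the non-tree edges of an MST.
\end{description}

\section{Sensitivity Analysis from Split-Findmin}\label{sect:sensitivity}

We take the elements to be the integers $1,\ldots,n$, so a \emph{sequence} is an interval $[l,r]$ of integers. Element $u$ has a key $\kappa(u)$. There are four operations.

\begin{description}
\item[$\initialize(n)$:] Create the sequence $[1,n]$, with every key equal to $\infty$.
\item[$\splitseq(S,p)$:] Given $S=[l,r]$ and $l<p\le r$, replace $S$ by $[l,p-1]$ and $[p,r]$.
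\item[$\findmin(S)$:] Report the least key in $S$.
\item[$\decreasekey(S,u,w)$:] Given $u\in S$, lower $\kappa(u)$ to $w$ if $w<\kappa(u)$.
\end{description}

Sequences are passed and returned by pointer.\footnote{In~\cite{Pet15} a sequence is named by any of its elements. A linear time split-find structure~\cite{GT85} translates such names into pointers. Our application always has the pointer at hand.} Theorem~\ref{thm:sf} below shows that a findmin takes constant time and that $m$ decreasekeys and all splits take $O(n+m\log\alpha(m,n))$ time.

\subsection{Computing the Sensitivities}

Let $T$ be a rooted tree and $T_v$ the set of descendants of $v$. Every vertex counts as its own ancestor and descendant. A \emph{request} is a triple $(u,a,w)$, where $a$ is an ancestor of $u$ and $w$ is a weight. Both sensitivity problems come down to computing, for a list of requests and every vertex $v$,
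\[
\cover(v)=\min\{w \;:\; (u,a,w)\text{ is a request with } u\in T_v \text{ and } a\notin T_v\}.
\]

\begin{description}
\item[Step 1.] Number the vertices $1,\ldots,n$ in preorder, so that $T_v$ is an interval beginning at $v$. Group the requests by their second entry and call $\initialize(n)$.

\item[Step 2.] For $v=1,\ldots,n$:

\begin{tabular}{@{}ll}
2.1 & Output $\findmin(T_v)$.\\
2.2 & For each request $(u,v,w)$, call $\decreasekey(T_v,u,w)$.\\
2.3 & Cut $T_v$ into $\{v\}$ and the subtrees of the children of $v$, with one split per child.
\end{tabular}
\end{description}

\begin{lemma}\label{lem:cover}
When iteration $v$ begins, $T_v$ is a sequence and its least key is $\cover(v)$.
\end{lemma}

\begin{proof}
The sequence $T_v$ is created by $\initialize$ or in the iteration of $v$'s parent, and the iterations between then and iteration $v$ work on subtrees disjoint from it. The requests applied so far are those $(u,a,w)$ with $a<v$. If $u\in T_v$, then either $a\in T_v$ and $a\ge v$, or $a$ is a proper ancestor of $v$ and $a<v$. So the requests applied inside $T_v$ are exactly those that define $\cover(v)$.
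\end{proof}

\begin{theorem}[Pettie~\cite{Pet15}]\label{thm:main}
On a graph with $m$ edges and $n$ vertices, MST sensitivity and shortest path tree sensitivity can both be solved deterministically in $O(m\log\alpha(m,n))$ time.
\end{theorem}

\begin{proof}
\emph{Correctness.} Let $T$ be an MST, rooted anywhere. The values of non-tree edges are path maxima. For each non-tree edge $(x,y)$ of weight $w$, put $a=\lca(x,y)$ and make the requests $(x,a,w)$ and $(y,a,w)$. We have $x\in T_v$ and $a\notin T_v$ exactly when $x\in T_v$ and $y\notin T_v$, and symmetrically for $y$. Hence $\cover(v)$ is the $\sens$-value of the edge from $v$ to its parent.

Now let $T$ be a shortest path tree in a directed graph, and let $\delta(v)$ be the length of the tree path from the source to $v$. The \emph{slack} of a non-tree arc $(x,y)$ is $\Delta=\delta(x)+w(x,y)-\delta(y)$, and $T$ is a shortest path tree exactly when no slack is negative. Thus a non-tree arc may rise freely and may fall by its slack. Adding $\epsilon$ to the tree arc into $v$ subtracts $\epsilon$ from the slack of each non-tree arc entering $T_v$, adds $\epsilon$ to the slack of each one leaving $T_v$, and changes no other slack. So this arc may rise by the least entering slack and fall by the least leaving slack. These are the values $\cover(v)$ for the requests $(y,\lca(x,y),\Delta)$ and for the requests $(x,\lca(x,y),\Delta)$, respectively. In an undirected graph we treat each non-tree edge as two arcs and also require weights to stay nonnegative.

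\emph{Running time.} We run Steps 1 and 2 at most twice. A run makes $n$ findmins, $n-1$ splits, and at most $2m$ decreasekeys, and all other work is linear. Since $m\ge n-1$ and $\alpha(2m,n)\le\alpha(m,n)$, the bound follows from Theorem~\ref{thm:sf}.
\end{proof}

\section{A Simpler Split-Findmin Structure}\label{sect:sf}

In this section $m\ge1$ is a given bound on the number of decreasekeys, and we may assume $n\ge4$. Put
\[
d=\lceil 2+m/n\rceil,\qquad L=\lceil\log\log n\rceil,\qquad H=\lfloor\log n\rfloor,
\]
so that $L\le H$. We use the same form of Ackermann's function as~\cite{Pet15}: for $i,j\ge1$,
\[
A(1,j)=2^j,\qquad A(i+1,1)=2,\qquad A(i+1,j+1)=A(i+1,j)\cdot A(i,A(i+1,j)).
\]
It is at least 2 and increasing in $j$. Its inverse is $\alpha=\alpha(m,n)=\min\{i: A(i,d)>n\}$.

A \emph{block} of \emph{level} $t$, or $t$-block, is an interval of the form $[j2^t,(j+1)2^t-1]$. The blocks inside $[1,n]$ have levels at most $H$, and at most $n/2^t$ of them have level $t$. We will compute the minima of $t$-blocks from those of a lower level $\pi(t)$, at a total cost of $O(n/2^{\pi(t)})$. The first lemma chooses $\pi$ so that these costs have a linear sum and the chains $t,\pi(t),\pi(\pi(t)),\ldots$ are short.

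\begin{lemma}\label{lem:schedule}
In $O(\log^2 n)$ time one can build a tree on the levels $0,\ldots,H$, with parent function $\pi$, such that
\begin{enumerate}
\item[(a)] $0,1,\ldots,H$ is a preorder of the tree;
\item[(b)] its depth is at most $\alpha+2$;
\item[(c)] $\pi(t)=L$ for all $t>L$;
\item[(d)] $\sum_{t=1}^H 2^{-\pi(t)}\le 2d+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The Construction.} Grow a tree $Q_k$ depth-first, numbering the nodes $0,1,2,\ldots$ as they are first visited. Node $t$ gets $t+d$ children, unless it has depth $k$, in which case it gets none. (For $d=3$, the root of $Q_2$ has children $1$, $6$, and $16$, and the last node is $35$.) Try $k=1,2,\ldots$ until the numbering reaches $L$. Stop at that node and attach $L+1,\ldots,H$ as its children. This takes at most $L$ trials of $O(L)$ steps each, and $O(H)$ further steps.

\emph{Analysis.} Properties (a) and (c) are immediate. The sum in (d) is at most $\sum_{t\ge0}(t+d)2^{-t}+H2^{-L}\le(2+2d)+1$. For (b) it suffices to show that $Q_{\alpha+1}$ has more than $n$ nodes. If $t$ has depth $k-h$ in $Q_k$, the first number after its subtree is $F_h(t)$, where
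\[
F_0(t)=t+1,\qquad F_{h+1}(t)=F_h^{(t+d)}(t+1),
\]
and the superscript denotes iteration. We claim that
\[
F_{i+1}(t)\ge(t+1)\,A(i,t+d)\qquad\text{for all } i\ge1,\ t\ge0.
\]
For $i=1$ this holds because $F_1(x)\ge2x$. Assume it for $i$, so that $F_{i+1}(x)\ge xA(i,x)$ for $x\ge1$, and let $x_j=F_{i+1}^{(j)}(t+1)$. Then $x_1\ge2(t+1)$ and $x_{j+1}\ge x_jA(i,x_j)$. Comparing with the recurrence for $A(i+1,\cdot)$ gives $x_j\ge(t+1)A(i+1,j)$ for all $j\ge1$, and $j=t+d$ is the claim for $i+1$. Hence $Q_{\alpha+1}$ has $F_{\alpha+1}(0)\ge A(\alpha,d)>n$ nodes.
\end{proof}

Next we solve the special case of split-findmin in which every sequence is a block and every split is made in the middle.

\begin{lemma}\label{lem:tournament}
Let $[1,n]$ be partitioned into blocks, called \emph{pieces}, with all keys initially $\infty$. One can report the least key of a piece in $O(1)$ time, lower a key in a given piece in $O(\log\alpha)$ time, and replace a piece by its two halves. Initialization and all halvings take $O(n+m)$ time in total.
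\end{lemma}

\begin{proof}
\emph{The Algorithm.} Every $t$-block has a $t$-bit field, initially zero, holding the offset of one of its elements, its \emph{winner}. The block is \emph{correct} if its winner has the least key in the block. Let $P(s)$ be the sorted array of ancestors of $s$ in the tree of Lemma~\ref{lem:schedule}, from $0$ to $s$ inclusive. We keep the following invariant, which holds trivially while all keys are $\infty$.
\begin{center}
\emph{Inside a piece of level $s$, every block whose level lies in $P(s)$ is correct.}
\end{center}
In particular each piece is correct, so its least key can be read off.

Suppose we must lower $\kappa(u)$ to $w<\kappa(u)$ in a piece of level $s$. Let $X_t$ be the $t$-block containing $u$. For $t\in P(s)$ the least key of $X_t$ is known from its winner. It is nonincreasing in $t$, since the blocks are nested, and for $t=0$ it exceeds $w$. By binary search, find the largest $t\in P(s)$ for which it exceeds $w$. Set $\kappa(u)\leftarrow w$ and make $u$ the winner of $X_t$ and of $X_0,\ldots,X_{\min\{t,L\}}$. These blocks are now correct, and by (c) they account for every level of $P(s)$ up to $t$. At the higher levels of $P(s)$ the old winners have keys at most $w$, so those blocks remain correct.

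To halve a piece of level $s$, take the levels $t\in P(s-1)\setminus P(s)$ in increasing order. Recompute the winner of each $t$-block in the piece by scanning the winners of its $\pi(t)$-blocks. Those blocks are correct, because $\pi(t)$ lies in $P(s-1)$ and so either belongs to $P(s)$ or has just been treated. The invariant now holds in both halves.

\emph{Analysis.} The arrays $P(s)$ and $P(s-1)\setminus P(s)$ are prepared in advance, in polylogarithmic time. By (b) the binary search makes $O(\log\alpha)$ probes. The writes that follow take $O(1)$ time if the fields are stored as follows. A block of level above $L$ has a word to itself. The fields of all blocks within one $L$-block are packed into a string of
\[
\sum_{t=1}^{L}t\,2^{L-t}<2^{L+1}<4\log n
\]
bits, that is, $O(1)$ words. Which bits of this string must be written, and their new values, depend only on $u\bmod 2^L$ and $\min\{t,L\}$. We prepare the mask and the values for each of these $2^L(L+1)$ cases, and the position of each field, again in polylogarithmic time. One masked write then updates all of $X_0,\ldots,X_{\min\{t,L\}}$.

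There are fewer than $n$ halvings. By (a) the descendants of $t$ are consecutive integers, so $t\in P(s-1)\setminus P(s)$ only when $s-1$ is the last of them. A $t$-block lies in just one block of that level $s$, so it is recomputed at most once, by a scan of $2^{t-\pi(t)}$ winners. By (d) the total length of all scans is at most
\[
\sum_{t=1}^H\frac{n}{2^t}\cdot2^{t-\pi(t)}\le(2d+3)\,n=O(n+m).\qedhere
\]
\end{proof}

An arbitrary sequence is a union of blocks, at most two per level. It remains to combine their minima, which costs only constant amortized time.

\begin{theorem}\label{thm:sf}
Split-findmin on $n$ elements can be implemented on a RAM so that each findmin takes $O(1)$ time, while initialization, all splits, and $m$ decreasekeys take $O(n+m\log\alpha(m,n))$ time in total.
\end{theorem}

\begin{proof}
\emph{The Algorithm.} We apply Lemma~\ref{lem:tournament}, taking the pieces of each sequence $S=[l,r]$ to be the maximal blocks contained in $S$. The piece containing $u$ is the largest block around $u$ that misses $l-1$ and $r+1$. Its level is therefore $\lfloor\log\min\{u\oplus(l-1),\,u\oplus(r+1)\}\rfloor$, where $\oplus$ is bitwise exclusive or.

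If $B$ is a piece of $S$ of level $s$, then its \emph{sibling}, the other half of the enclosing $(s+1)$-block, is not contained in $S$. Hence
\begin{equation}\label{eq:side}
\text{$S$ has fewer than $2^s$ elements on the side of $B$ where its sibling lies.}
\end{equation}
In particular, only the first and last $s$-blocks in $S$ can be pieces. Let $\nu_s$ be the least key in the level-$s$ pieces of $S$, or $\infty$ if there are none. It can be evaluated in $O(1)$ time.

Call a level $t\le H+1$ a \emph{record} of $S$ if $\nu_t<\nu_{t'}$ whenever $t<t'\le H+1$. Level $H+1$ is always a record and serves as a sentinel. The values of the records decrease as the level decreases, and the least of $\nu_t,\ldots,\nu_{H+1}$ is attained at the first record at or above $t$. Each sequence stores its endpoints and an $(H+2)$-bit vector marking its records. Tables of size $O(n)$ give the highest and lowest set bit of any $(H+2)$-bit number. With them we find the next record above or below a level, or the level of the piece containing an element, in $O(1)$ time.

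A findmin returns the value of the lowest record.

A decreasekey first lowers the key within its piece, of level $t$ say. Only $\nu_t$ can change, so only $t$ can become a record. If $\nu_t$ is less than the value of the next record above $t$, we mark $t$ and unmark the records below $t$, from the top down, as long as their values are at least $\nu_t$. Otherwise the records do not change.

For $\splitseq(S,p)$, let $B$ be the piece containing $p$ and let $s$ be its level. While the piece containing $p$ also contains $p-1$, halve it. This breaks exactly those blocks in $S$ that straddle the cut, so the pieces are now the maximal blocks of the two new sequences. Pieces of level above $s$ are untouched, and by~\eqref{eq:side} they all lie on the side of $B$ away from its sibling. The new sequence on that side of the cut takes over the records of $S$ above $s$. The other has no record above $s$ but the sentinel. In each, one scan of $\nu_s,\ldots,\nu_0$ finds the remaining records.

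\emph{Analysis.} The calls to Lemma~\ref{lem:tournament} take $O(n+m\log\alpha)$ time. Apart from them, a split takes $O(s+1)$ time and marks $O(s+1)$ records, and we charge this to $B$. A block is charged at most twice: once when $p$ is its first element, and once when it is halved. The charges sum to $O\bigl(\sum_s(s+1)n/2^s\bigr)=O(n)$. A decreasekey marks at most one record and takes $O(1)$ further time, plus $O(1)$ for each record it unmarks. Only $O(n+m)$ records are ever marked, so the unmarking takes $O(n+m)$ time in all.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:sf} also matches the total time that~\cite{Pet15} obtains for split-findmin on a RAM, although our bound for a single decreasekey is amortized where Pettie's is worst-case. Some use of the RAM is needed, since La Poutr\'e~\cite{LaP96} proved an $\Omega(m\alpha(m,n))$ lower bound for split-find on pointer machines. Here that use amounts to index arithmetic, locating set bits, and one masked write.

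\end{document}
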